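\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\gd}{\gamma_\partial}
\newcommand{\pd}{p_\partial}
\newcommand{\eps}{\varepsilon}

\title{The critical exponent for a priori bounds in Dirichlet problems\\ with the fractional truncated Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study positive solutions of the Dirichlet problem for $\I_k^+u+a(x)u^p=0$ in a uniformly convex domain of $\RN$. Here $\I^+_k$ is the maximal fractional truncated Laplacian of order $2s$, $k<N$, and $a$ lies between two positive constants. For $s>\frac12$ we find an exponent $\pd(k,s)$ such that, if $1<p<\pd$, solutions exist and are a priori bounded. If $p>\pd$, or if $s\leq\frac12$ and $p>1$, a suitable coefficient $a$ gives an unbounded sequence of solutions. The exponent comes from a finite dimensional variational problem and equals $\frac1{1-s}$ for $k=1$. It is always strictly below the Liouville exponents of the whole space and of the half-space.
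\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the existence and the compactness of positive viscosity solutions of
\begin{equation}\label{P}
\left\{\begin{array}{rl}
\I_k^+u(x)+a(x)u^p(x)=0 & \text{in $\Omega$}\\
u=0 & \text{in $\RN\setminus\Omega$,}
\end{array}\right.
\end{equation}
where $1\leq k<N$, $p>1$ and $a\in C(\Omega)$ satisfies $1\leq a\leq\Lambda$ for some constant $\Lambda$. The domain $\Omega\subset\RN$ is bounded, smooth and uniformly convex. What we use is that there are $0<r_0<R_0$ such that, at each $z\in\partial\Omega$ with inner unit normal $n$,
\begin{equation}\label{balls}
B_{r_0}(z+r_0n)\subset\Omega\subset B_{R_0}(z+R_0n).
\end{equation}
For $s\in(0,1)$ the operator is built from the one dimensional fractional Laplacians
\begin{equation}\label{Ixi}
\I_\xi u(x)=C_s\int_0^{+\infty}\frac{u(x+\tau\xi)+u(x-\tau\xi)-2u(x)}{\tau^{1+2s}}\,d\tau,
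\end{equation}
with $C_s>0$ a normalizing constant, by the formula
$$
\I_k^+u(x)=\sup\Big\{\sum_{i=1}^k\I_{\xi_i}u(x):\ \xi_1,\ldots,\xi_k\in\RN\ \text{orthonormal}\Big\}.
$$

These operators were introduced by Birindelli, Galise and Topp \cite{BGT} as nonlocal versions of the truncated Laplacians \cite{BGI,BGL}. The Dirichlet problem with a given right-hand side was solved in \cite{BGS}, where H\"older estimates and a principal eigenfunction were also obtained for $k=1$, $s>\frac12$.

Unless $k=1$ and $s\geq\frac12$, there is a unique $\bar\gamma=\bar\gamma(k,s)\in(0,1)$ such that $\I_k^+|x|^{-\bar\gamma}=0$ away from the origin. In the excluded case we set $\bar\gamma=0$, and read $2s/\bar\gamma$ as $+\infty$. By \cite{BGT}, the critical exponent for entire supersolutions of $\I_k^+u+u^p=0$ is $1+2s/\bar\gamma$. Galise and Ishii \cite{GI} then proved Liouville theorems in the half-space $\RN_+=\{x_N>0\}$. Their range is $p<\frac1{1-s}$ if $k=1$, $s\geq\frac12$, and $p<1+\frac{2s}{\bar\gamma+1}$ otherwise.

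One of the motivations given in \cite{GI} is the blow-up method of Gidas and Spruck \cite{GS}. For uniformly elliptic operators, local or not, this method turns the Liouville theorems in $\RN$ and in $\RN_+$ into a priori bounds, and then into existence results in bounded domains; see e.g.\ \cite{QS,BDGQ}. We are not aware of any result of this kind for \eqref{P}. Here we determine the range of $s$ and $p$ in which a priori bounds hold, up to one borderline value of $p$. It turns out that \emph{the two Liouville theorems do not decide the question}.

\smallskip

The reason is a third type of blow-up. Since $k<N$, all the directions of a frame may be almost tangent to $\partial\Omega$, and a solution can concentrate on a set of width $\rho$ and height $\rho^2$ at the boundary. When this set is rescaled to unit size, the domain becomes a paraboloid. The frames become families $(\zeta_i,\sigma_i)$, where the $\zeta_i$ are orthonormal in $\R^{N-1}$ and the slopes $\sigma_i\in\R$ are arbitrary. We test the resulting operator on the functions $|x'|^{-\alpha}x_N^{-\beta}$.

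For $\alpha,\beta,\sigma\in\R$ and $\theta\in[-1,1]$ put
$$
J(\alpha,\beta;\theta,\sigma)=C_s\int_0^{+\infty}\frac{F(\tau)+F(-\tau)-2}{\tau^{1+2s}}\,d\tau,\qquad
F(\tau)=(1+2\theta\tau+\tau^2)^{-\frac\alpha2}(1+\sigma\tau)_+^{-\beta}.
$$
Here $t_+^{-\beta}=0$ for $t\leq0$, whatever $\beta$ is, and $J$ takes values in $(-\infty,+\infty]$. Let
\begin{equation}\label{defA}
\A=\Big\{(\alpha,\beta)\in\R^2:\ \sum_{i=1}^kJ(\alpha,\beta;\theta_i,\sigma_i)\leq0\ \text{ for all }\theta,\sigma\in\R^k\text{ with }|\theta|=1\Big\}.
\end{equation}
For $s>\frac12$ we define
\begin{equation}\label{defp}
\gd=\max_{(\alpha,\beta)\in\A}(\alpha+2\beta),\qquad\pd=1+\frac{2s}{\gd}.
\end{equation}
These numbers depend only on $k$ and $s$. Our first result is the a priori bound.

\begin{theorem}\label{thbound}
Let $s\in(\frac12,1)$, $1<p<\pd$ and $\Lambda\geq1$. There is $C=C(\Omega,k,s,p,\Lambda)$ such that $u\leq C$ for every nonnegative $u\in C(\RN)$ which vanishes outside $\Omega$ and satisfies, in the viscosity sense,
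\begin{equation}\label{ineq}
u^p\leq-\I_k^+u\leq\Lambda(1+u^p)\quad\text{in $\Omega$}.
\end{equation}
\end{theorem}

It gives the existence of solutions, in particular for $a\equiv1$.

\begin{theorem}\label{thex}
Let $s\in(\frac12,1)$ and $1<p<\pd$. For every $a\in C(\Omega)$ with $1\leq a\leq\Lambda$, problem \eqref{P} has a solution $u\in C(\RN)$ which is positive in $\Omega$. The set of such solutions is compact in $C(\overline\Omega)$.
\end{theorem}

Both restrictions in Theorem \ref{thbound} are sharp, in every domain and at every boundary point.

\begin{theorem}\label{thblow}
Assume either that $s\in(\frac12,1)$ and $p>\pd$, or that $s\in(0,\frac12]$ and $p>1$. Let $z\in\partial\Omega$. There is a bounded coefficient $a\in C(\Omega)$, $a\geq1$, for which \eqref{P} has solutions $u_n\in C(\RN)$, positive in $\Omega$, such that
$$
\|u_n\|_\infty\to+\infty\qquad\text{and}\qquad u_n\to0\ \text{ uniformly outside each neighborhood of $z$}.
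$$
\end{theorem}

The coefficient equals $1$ outside a sequence of small cylinders converging to $z$. The next statement locates the new exponent.

\begin{proposition}\label{propexp}
Let $s\in(\frac12,1)$. If $k=1$, then $\gd=2-2s$, that is $\pd=\frac1{1-s}$. If $k\geq2$, then
$$
\bar\gamma<\gd\qquad\text{and}\qquad2-2s\leq\gd\leq\bar\gamma+2-2s.
$$
In particular $\pd<1+2s/\bar\gamma$ for every $k$.
\end{proposition}

For $1<p<1+2s/\bar\gamma$ there are no positive supersolutions in $\RN$, and none in $\RN_+$ either (Remark \ref{remL}). Hence, for every $k<N$ and every $s\in(0,1)$, there is an interval of exponents in which both Liouville theorems hold and a priori bounds fail. For $k=1$ and $s>\frac12$ this interval is the half-line $p>\frac1{1-s}$. So the exponent $\frac1{1-s}$ of \cite[Theorem 1.2]{GI} is exactly the threshold for \eqref{P}. For $k\geq2$ and $s>\frac12$, the range of Theorem \ref{thex} is larger than that of \cite[Theorem 1.1]{GI}. The table collects the results.

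\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
& \textbf{Liouville in $\RN$, $\RN_+$} & \textbf{Bounds and existence} & \textbf{Bounds fail}\\
\hline
$s\leq\frac12$ & $p<1+2s/\bar\gamma$ & --- & $p>1$\\
\hline
$s>\frac12$, $k=1$ & all $p>1$ & $p<\frac1{1-s}$ & $p>\frac1{1-s}$\\
\hline
$s>\frac12$, $k\geq2$ & $p<1+2s/\bar\gamma$ & $p<\pd$ & $p>\pd$\\
\hline
\end{tabular}
\end{center}

The exponent $\pd$ plays the role that the Brezis--Turner exponent \cite{BT} has for the Laplacian. Souplet \cite{So} proved the optimality of the latter by means of bounded coefficients, and we follow him in measuring sharpness in such a class. For the Laplacian, however, that exponent is also the Liouville exponent for supersolutions in the half-space.

The proof of Theorem \ref{thbound} has two main steps. First, a high maximum of $u$ must be wide in the tangential directions, even when it is much closer to $\partial\Omega$ than its natural length scale. We prove this by the method of Ishii and Lions \cite{IL}, see also \cite{BCI,BGSi}, combined with reflections as in the coupling of Lindvall and Rogers \cite{LR}. The same argument gives an interior H\"older estimate, which we need only as a tool. For the second order truncated Laplacians, interior Lipschitz estimates have recently been proved in \cite{Lip}.

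Second, the height of the maximum is carried to the interior along the paraboloid, losing only the power $\gd$. The barrier for this step behaves locally like $|x'|^{-\alpha}x_N^{-\beta}$ with slowly varying exponents, in the spirit of the logarithmic transformation for large deviations \cite{EI}. The sharpness comes from the fact that each pair in $\A$ with $\alpha,\beta\geq0$ also gives a supersolution for the original operator.

We leave the following questions open:
\begin{enumerate}
\item whether a priori bounds hold for $p=\pd$;
\item for which $p>\pd$ they fail when $a\equiv1$;
\item whether \eqref{P} is solvable for every coefficient $a$ when $p\geq\pd$ or $s\leq\frac12$.
\end{enumerate}

Section \ref{secpre} contains barrier and continuity estimates. Theorem \ref{thbound} is proved in Section \ref{secbound}, and Theorems \ref{thex} and \ref{thblow} in Section \ref{secex}. The Appendix, which uses only the formulas recalled at the start of Section \ref{secpre}, studies the set $\A$ and proves Proposition \ref{propexp}.

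\bigskip\noindent
\textbf{Notations.} We write $x=(x',x_N)\in\R^{N-1}\times\R$ and $\hat x=x/|x|$. A vector is \emph{horizontal} if its last component is zero. A \emph{frame} is an orthonormal family of $k$ vectors. We use the cylinders
$$
Q(z;r,\ell)=\{x:\ |x'-z'|<r,\ |x_N-z_N|<\ell\}.
$$
Formula \eqref{Ixi} defines $\I_v$ for any vector $v$ in any dimension, and $\I_{tv}=|t|^{2s}\I_v$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preliminary results}\label{secpre}

Viscosity solutions are defined as in \cite{BGS,GI}: the operator is evaluated on the function which equals the test function in a small ball and $u$ outside it. A \emph{nonnegative supersolution} is always nonnegative and lower semicontinuous in the whole of $\RN$. If $u$ is a supersolution of $\I_k^+u+f=0$ near $x$, and $u-\Psi$ has a global minimum at $x$ with $\Psi$ of class $C^2$ near $x$, then
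\begin{equation}\label{touch}
\sum_{i=1}^k\I_{\xi_i}\Psi(x)+f(x)\leq0\qquad\text{for every frame }\{\xi_i\}.
\end{equation}

We recall three known facts.

\smallskip
\emph{The Dirichlet problem} \cite[Theorem 4.1 and Section 5]{BGS}. Let $f\in C(\Omega)\cap L^\infty(\Omega)$. The problem $\I_k^+u+f=0$ in $\Omega$, $u=0$ outside, has a unique solution $Gf\in C(\RN)$. The comparison principle holds between bounded sub- and supersolutions which are semicontinuous in $\overline\Omega$.

Since $\I_k^+$ is subadditive, it follows that for a bounded lower semicontinuous $W\geq0$ of class $C^2$ in $\Omega$,
\begin{equation}\label{comp}
f\leq g-\I_k^+W\ \text{ in }\Omega\quad\Longrightarrow\quad Gf\leq Gg+W.
\end{equation}
For every unit vector $\xi$, $\I_\xi(R_0^2-|x-y|^2)_+^s$ equals one and the same negative constant in $B_{R_0}(y)$. Hence \eqref{balls} and \eqref{comp} give
\begin{equation}\label{bdry}
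|Gf-Gg|(x)\leq C\|f-g\|_\infty\,{\rm dist}(x,\partial\Omega)^s.
\end{equation}

\emph{Radial powers} \cite[Theorem 3.4, Lemma 3.6, Proposition 3.7]{BGT}. For $\gamma\in(0,1)$ one has $\I_k^+|x|^{-\gamma}=c_k(\gamma)|x|^{-\gamma-2s}$, and the supremum is attained by any frame containing $\hat x$. The function $c_k$ is convex, negative in $(0,\bar\gamma)$ and positive in $(\bar\gamma,1)$. If $s>\frac12$ we fix once and for all $\nu=s-\frac12$. Since $0<\nu<2s-1$,
\begin{equation}\label{nu}
\I_{\hat x}|x|^\nu=-c|x|^{\nu-2s}\qquad\text{for $x\neq0$, with $c>0$}.
\end{equation}

\emph{Powers on a half-line.} For $t>0$ one has $\I_1t_+^{-\beta}=c_+(\beta)t^{-\beta-2s}$. The function $c_+$ is strictly convex in $(-2s,1)$ and equals $+\infty$ elsewhere. It vanishes at $-s$ and $1-s$, because $t_+^s$ and its derivative are $s$-harmonic for $t>0$, see \cite{BV}. Thus
\begin{equation}\label{cplus}
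c_+(\beta)\leq0\quad\Longleftrightarrow\quad-s\leq\beta\leq1-s.
\end{equation}

\subsection{Barriers in flat cylinders}

The next three lemmas hold for all $s\in(0,1)$. Their constants do not depend on how flat the cylinders are.

\begin{lemma}\label{lemprop}
Let $B$ be a ball and $K\subset O\subset\RN$, with $K$ compact and $O$ open and bounded. There is $c>0$ with the following property. Let $0<\ell\leq r$, $z\in\RN$ and $S(y)=z+(ry',\ell y_N)$. Every nonnegative supersolution of $\I_k^+u=0$ in $S(O)$ satisfies
$$
\inf_{S(K)}u\geq c\inf_{S(B)}u.
$$
\end{lemma}

\begin{proof}
We may assume $\inf_{S(B)}u=1$. Take $\phi\in C_c^\infty(O)$ with $0\leq\phi\leq1$ and $\phi=1$ on $K$. Let $B'$ be the ball concentric with $B$ of half the radius. We claim that $u\circ S\geq\eps\phi$ for a small $\eps\leq\frac12$.

Otherwise $u\circ S-\eps\phi$ has a negative minimum at some $y\in O\setminus B$. Then $y$ is also a minimum point of $u\circ S-\Phi$, where $\Phi=\eps\phi+\frac12\mathbf 1_{B'}$. Let $\xi_1$ be the unit vector pointing from $S(y)$ to the center of $S(B)$. Since $k-1\leq N-2$, we can complete it to a frame with horizontal vectors $\xi_2,\ldots,\xi_k$. The vectors $v_i=(\xi_i'/r,\xi_{i,N}/\ell)$ satisfy $|v_1|\geq1/r$ and $|v_i|=1/r$ for $i\geq2$. The line $y+\R v_1$ contains a diameter of $B'$. Therefore, for small $\eps$,
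$$
\sum_i\I_{\xi_i}(\Phi\circ S^{-1})(S(y))=\sum_i\I_{v_i}\Phi(y)\geq|v_1|^{2s}(c-C\eps)-C\eps r^{-2s}>0.
$$
This contradicts \eqref{touch}.
\end{proof}

In particular, a nonnegative supersolution which is positive at one point of $\Omega$ is positive in $\Omega$. The next lemma is the test function argument of \cite[Section 3]{GI}, applied with horizontal frames.

\begin{lemma}\label{lemuniv}
Let $p>1$ and $0<\ell\leq r$. If $u$ is a nonnegative supersolution of $\I_k^+u+u^p=0$ in $Q(z;3r,3\ell)$, then
$$
m:=\min_{\overline{Q(z;r,\ell)}}u\leq Cr^{-\frac{2s}{p-1}}.
$$
\end{lemma}

\begin{proof}
Let $S$ be as in Lemma \ref{lemprop}. Take $\phi\in C_c^\infty(Q(0;2,2))$ with $0\leq\phi\leq1$ and $\phi=1$ on $Q(0;1,1)$. The function $u-m\,\phi\circ S^{-1}$ has a nonpositive global minimum at a point $x\in\overline{Q(z;2r,2\ell)}$. Using \eqref{touch} with a horizontal frame we get $u^p(x)\leq Cmr^{-2s}$. Lemma \ref{lemprop} gives $u(x)\geq cm$.
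\end{proof}

\begin{lemma}\label{lemhor}
Let $\gamma\in(\bar\gamma,1)$, $0<r\leq R$ and $\ell>0$. If $u$ is a nonnegative supersolution of $\I_k^+u=0$ in $Q(z;3R,\ell)$ and $u\geq1$ in $Q(z;r,\ell)$, then $u\geq c\,(r/R)^\gamma$ in $Q(z;2R,\ell/2)$.
\end{lemma}

\begin{proof}
Let $z=0$ and $v(x')=\min\{1,|x'|^{-\gamma}\}$. For $|x'|\geq2$, a horizontal frame containing $(\widehat{x'},0)$ gives
$$
\sum_i\I_{\xi_i}v(x')\geq c_k(\gamma)|x'|^{-\gamma-2s}-C|x'|^{-1-2s},
$$
because only the radial line meets the region where $v$ has been truncated. The right-hand side is positive for $|x'|\geq A$, with $A\geq2$ large. Take a smooth $\zeta:\R\to[0,1]$ with $\zeta(t)=0$ for $|t|\leq\ell/2$ and $\zeta(t)=1$ for $|t|\geq\ell$, and put
$$
\Psi(x)=v(Ax'/r)-(3AR/r)^{-\gamma}-\zeta(x_N).
$$
A negative minimum of $u-\Psi$ would lie in $Q(0;3R,\ell)\setminus Q(0;r,\ell)$. This is excluded by \eqref{touch}, since $\zeta(x_N)$ is constant on horizontal lines. So $u\geq\Psi$, which gives the claim.
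\end{proof}

\begin{remark}\label{remL}
Let $1<p<1+2s/\bar\gamma$, and let $u$ be a nonnegative supersolution of $\I_k^+u+u^p=0$ in $\RN_+$ with $u(z)>0$ for some $z\in\RN_+$. For a small $\ell$ and all large $R$, Lemmas \ref{lemuniv} and \ref{lemhor} give
$$
cR^{-\gamma}\leq\min_{\overline{Q(z;R,\ell/4)}}u\leq CR^{-\frac{2s}{p-1}}.
$$
This is impossible if $\gamma$ is close to $\bar\gamma$. So in this range the Liouville theorem holds in $\RN_+$, and a fortiori in $\RN$.
\end{remark}

\subsection{Doubling of variables}

\begin{lemma}\label{lemdouble}
Let $s>\frac12$. Assume one of the following:
\begin{itemize}
\item[(a)] $\pi$ is the identity of $\RN$ and $\psi=0$;
\item[(b)] $k\geq2$, $\pi x=(x',0)$, and $\psi:\R\to[0,+\infty)$ is smooth and bounded.
\end{itemize}
Let $u\in C(\RN)$ be bounded, let $\phi\geq0$ be a Borel function, let $L,K>0$, and put
$$
\Theta(x,y)=L|\pi(x-y)|^\nu+\phi(x)+\psi(x_N-y_N).
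$$
Suppose that $u(x)-u(y)-\Theta(x,y)$ has a global maximum at $(\bar x,\bar y)$, with $0<|\pi(\bar x-\bar y)|\leq1$. Suppose also that $|\I_k^+u|\leq K$ in the viscosity sense near $\bar x$ and $\bar y$, that $\phi$ is $C^2$ near $\bar x$, and that $\I_\xi\phi(\bar x)\leq K$ for all unit vectors $\xi$. Then $L\leq C(k,s)K$.
\end{lemma}

\begin{proof}
Put $z=\pi(\bar x-\bar y)$. By \eqref{nu} and dominated convergence there are $\omega\in(0,\frac\pi4)$ and $c>0$, depending only on $s$, such that
\begin{equation}\label{cone}
\I_n|\cdot|^\nu(z)\leq-c|z|^{\nu-2s}\leq-c
\end{equation}
for every unit vector $n$ which forms an angle at most $\omega$ with $z$.

For small $r>0$ let $u_1$ be equal to $u(\bar x)+\Theta(\cdot,\bar y)-\Theta(\bar x,\bar y)$ in $B_r(\bar x)$, and to $u$ elsewhere. Let $u_2$ be equal to $u(\bar y)-\Theta(\bar x,\cdot)+\Theta(\bar x,\bar y)$ in $B_r(\bar y)$, and to $u$ elsewhere. Then $\I_k^+u_1(\bar x)\geq-K$ and $\I_k^+u_2(\bar y)\leq K$. Pick a frame with $\sum_i\I_{\xi_i}u_1(\bar x)\geq-2K$.

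In both cases (a) and (b) we may assume $|\pi\xi_1|\geq\frac12$, and also $\langle\xi_1,z\rangle\geq0$. Rotating $\hat z$ towards $\pi\xi_1$ by an angle at most $\omega$, we find a unit vector $n$ in the range of $\pi$ which satisfies \eqref{cone} and $\langle\xi_1,n\rangle\geq\frac12\sin\omega$. The reflected vectors $\eta_i=\xi_i-2\langle\xi_i,n\rangle n$ form a frame, so $\sum_i\I_{\eta_i}u_2(\bar y)\leq K$.

For $\tau\geq r$ we use the maximum property at the points $(\bar x\pm\tau\xi_i,\bar y\pm\tau\eta_i)$. For $\tau<r$ we use the $C^2$ regularity of $\Theta$ near $(\bar x,\bar y)$. This yields
$$
-3K\leq\sum_i\big(\I_{\xi_i}u_1(\bar x)-\I_{\eta_i}u_2(\bar y)\big)\leq\sum_i\I_{(\xi_i,\eta_i)}\Theta(\bar x,\bar y)+C_\Theta r^{2-2s},
$$
with $C_\Theta$ independent of $r$ and of the frames. In case (b) the vectors $\xi_i$ and $\eta_i$ have the same last component, so $\psi$ does not contribute. Hence
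$$
\sum_i\I_{(\xi_i,\eta_i)}\Theta(\bar x,\bar y)\leq L\sum_i|2\langle\xi_i,n\rangle|^{2s}\,\I_n|\cdot|^\nu(z)+kK\leq-cL(\sin\omega)^{2s}+kK.
$$
We conclude by letting $r\to0$.
\end{proof}

\begin{lemma}\label{lemholder}
Let $s>\frac12$, $u\in C(\RN)$, $|u|\leq1$ and $|\I_k^+u|\leq K$ in $B_1(z)$. Then $u(z)-u(y)\leq C|z-y|^\nu$ for all $y$, where $C=C(N,k,s,K)$.
\end{lemma}

\begin{proof}
Take a smooth $\phi\geq0$ with $\phi(z)=0$ and $\phi=2$ outside $B_{1/2}(z)$. If $u(x)-u(y)-L|x-y|^\nu-\phi(x)$ is positive somewhere, it has a maximum point with $\bar x\in B_{1/2}(z)$ and $0<|\bar x-\bar y|<(2/L)^{1/\nu}$. For large $L$ this contradicts Lemma \ref{lemdouble}(a). Now take $x=z$.
\end{proof}

\section{A priori bounds}\label{secbound}

In this section $s\in(\frac12,1)$.

\subsection{The width of a maximum near the boundary}

At height $\delta$ above the boundary, Lemma \ref{lemholder} controls a solution only in a ball of radius comparable to $\delta$. In the horizontal directions we need a radius independent of $\delta$.

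\begin{proposition}\label{proptan}
Let $k\geq2$ and $K,c_1>0$. There is $c=c(N,k,s,K,c_1)>0$ with the following property. Let $0<\delta\leq1$, $R\geq3$ and $R\delta\geq c_1$. Let $U\in C_c(\RN)$ vanish outside $\RN_+$ and satisfy
$$
0\leq U\leq1=U(\delta e_N),\qquad|\I_k^+U|\leq K\quad\text{in }B_R(Re_N).
$$
Then $U(y',\delta)\geq\frac12$ for $|y'|\leq c$.
\end{proposition}

\begin{proof}
Put $\beta=\frac{1-s}2$, $\eps=4^{-1/\beta}$ and $\varrho=\min\{1,(c_1\eps/8)^{1/2}\}$. Then
$$
D=\{|x'|<2\varrho,\ \eps\delta/2<x_N<3\}\subset B_R(Re_N),
$$
because $|x'|^2<R\eps\delta/2<x_N(2R-x_N)$ in $D$. Take a smooth $\phi_0\geq0$ with $\phi_0(0)=0$ and $\phi_0=1$ outside $B_\varrho(0)$, and let
$$
\phi(x)=\phi_0(x-\delta e_N)+\tfrac14(x_N/\delta)_+^{-\beta}.
$$
This function is lower semicontinuous, and $\phi\geq1$ for $0<x_N\leq\eps\delta$. By \eqref{cplus}, $\I_\xi\phi\leq C$ in $\RN_+$ for all unit vectors $\xi$, with $C$ independent of $\delta$.

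We claim that, for a large $L\geq\varrho^{-\nu}$ depending only on the data,
\begin{equation}\label{tan}
U(x)-U(y)\leq L|x'-y'|^\nu+\phi(x)\qquad\text{whenever }x_N=y_N.
\end{equation}
Suppose not, and let $\psi_j(t)=jt^2/(1+t^2)$. Then the functions
$$
U(x)-U(y)-L|x'-y'|^\nu-\phi(x)-\psi_j(x_N-y_N),\qquad j\geq2,
$$
have maxima bounded below by a positive number independent of $j$. At a maximum point $(\bar x,\bar y)$ we have $U(\bar x)>0$ and $\phi(\bar x)<1$. So $\bar x\in B_\varrho(\delta e_N)$ and $\bar x_N>\eps\delta$. Moreover $|\bar x'-\bar y'|<\varrho$ and $|\bar x_N-\bar y_N|^2<1/(j-1)$. For large $j$ both points therefore belong to $D$, and $\bar x'\neq\bar y'$ by the uniform continuity of $U$. Lemma \ref{lemdouble}(b) now bounds $L$ in terms of the data. This proves \eqref{tan}.

Taking $x=\delta e_N$ in \eqref{tan}, we obtain $U(y',\delta)\geq\frac34-L|y'|^\nu$.
\end{proof}

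\subsection{Propagation along the paraboloid}

Fix $\gamma_1\in(\gd,2)$. By Lemma \ref{lemA}(i),
\begin{equation}\label{boxA}
|\beta|\leq1\quad\text{and}\quad-4\leq\alpha+2\beta\leq\gd\qquad\text{for }(\alpha,\beta)\in\A.
\end{equation}
Choose $L\geq2$ with $\gamma_1-5L^{-2}>\gd$, and define for $Z=(X,Y)\in\R^2$
$$
h(Z)=(\gamma_1-5)X+\sqrt{25X^2+L^2(Y-2X)^2}.
$$
This function is positively homogeneous of degree one, it is smooth and positive away from the origin, and $h(1,2)=\gamma_1$. Its gradient $(\alpha,\beta)=Dh(Z)$ lies on the ellipse
\begin{equation}\label{ellipse}
\alpha+2\beta=\gamma_1-5+5\cos\varphi,\qquad\beta=L\sin\varphi.
\end{equation}
This ellipse does not meet $\A$. Indeed $|\beta|\leq1$ forces $|\cos\varphi|\geq1-L^{-2}$, and then $\alpha+2\beta>\gd$ or $\alpha+2\beta<-4$.

Given $r,t>0$, we set for $x'\neq0$ and $x_N>0$
$$
Z(x)=\Big(\log\frac{|x'|}r,\ \log\frac{x_N}t\Big),\qquad\Psi_{r,t}(x)=e^{-h(Z(x))},
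$$
and $\Psi_{r,t}=0$ at all other points. Then $\Psi_{r,t}$ is continuous and $0\leq\Psi_{r,t}\leq1$.

\begin{lemma}\label{lemsub}
There are $A,\eps_0>0$ such that, for all $r,t>0$,
$$
\I_k^+\Psi_{r,t}(x)>0\qquad\text{if }\ 0<x_N\leq\eps_0|x'|\ \text{ and }\ |Z(x)|\geq A.
$$
\end{lemma}

\begin{proof}
Otherwise there are functions $\Psi_n=\Psi_{r_n,t_n}$ and points $x_n$ such that
$$
\I_k^+\Psi_n(x_n)\leq0,\qquad\eps_n:=\frac{x_{n,N}}{|x_n'|}\to0,\qquad|Z_n|\to+\infty,
$$
where $Z_n=Z(x_n)$. By symmetry we may take $x_n'=|x_n'|e_1$. Along a subsequence, $Dh(Z_n)$ converges to a point $(\alpha,\beta)$ of the ellipse \eqref{ellipse}. Since $D^2h(Z)=O(|Z|^{-1})$,
$$
F_n(y):=\frac{\Psi_n(|x_n'|y',\,x_{n,N}y_N)}{\Psi_n(x_n)}\longrightarrow|y'|^{-\alpha}y_N^{-\beta}\qquad\text{in }C^2_{\rm loc}(\{y'\neq0,\ y_N>0\}).
$$
Also $F_n\geq0$ everywhere, and $F_n=0$ for $y_N\leq0$.

Since $(\alpha,\beta)\notin\A$, there are $\theta,\sigma\in\R^k$ with $|\theta|=1$ and $\sum_iJ(\alpha,\beta;\theta_i,\sigma_i)>0$. Since $k\leq N-1$, there are orthonormal $\zeta_1,\ldots,\zeta_k\in\R^{N-1}$ with $\langle\zeta_i,e_1\rangle=\theta_i$. The Gram matrix of the vectors $(\zeta_i,\eps_n\sigma_i)$ is $I+O(\eps_n^2)$. The Gram--Schmidt process therefore gives frames
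$$
\xi_i^n=\big(\zeta_i+O(\eps_n^2),\ \eps_n\sigma_i+O(\eps_n^3)\big).
$$
The rescaled vectors $v_i^n=((\xi_i^n)',\xi^n_{i,N}/\eps_n)$ converge to $(\zeta_i,\sigma_i)$, and
$$
\sum_i\I_{v_i^n}F_n(e_1+e_N)=\frac{|x_n'|^{2s}}{\Psi_n(x_n)}\sum_i\I_{\xi_i^n}\Psi_n(x_n)\leq0.
$$
We pass to the limit, using the $C^2$ convergence for small $\tau$ and Fatou's lemma for the rest of the integral. We get $\sum_iJ(\alpha,\beta;\theta_i,\sigma_i)\leq0$, a contradiction.
\end{proof}

For $\kappa\in(0,\frac12]$ consider the ellipsoids $E(r,t)=\{(ry',ty_N):\ |y-e_1-e_N|<\kappa\}$.

\begin{proposition}\label{propblock}
Let $\gamma>\gd$ and $\kappa\in(0,\frac12]$. There are $T>1$ and $\eps_1\in(0,1)$, depending only on $N,k,s,\gamma,\kappa,r_0$, with the following property. If $r^2\leq\eps_1t$ and $t\leq\eps_1r$, then $E(Tr,T^2t)\subset B_{r_0}(r_0e_N)$, and every nonnegative supersolution of $\I_k^+u=0$ in $B_{r_0}(r_0e_N)$ satisfies
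$$
\inf_{E(Tr,T^2t)}u\geq T^{-\gamma}\inf_{E(r,t)}u.
$$
\end{proposition}

\begin{proof}
We use the construction above with $\gamma_1<\gamma$, and write $\Psi=\Psi_{r,t}$. We may assume $\inf_{E(r,t)}u=1$. By Lemma \ref{lemprop} there is $c_A>0$ such that $u\geq c_A$ on $\{|Z|\leq A\}$, provided that $t\leq r$ and that $\{|Z|<A+1\}$ lies in $B_{r_0}(r_0e_N)$.

On $E(Tr,T^2t)$ the point $Z$ is at bounded distance from $(1,2)\log T$. Since $h$ is Lipschitz, $\Psi\geq2\delta$ there, where $\delta=c_0T^{-\gamma_1}$ and $c_0$ does not depend on $T$. Fix $T$ so large that $c_A\delta\geq T^{-\gamma}$. Next fix $A'\geq A+1$ such that $\{\Psi\geq\delta\}\subset\{|Z|\leq A'\}$.

The assumptions imply $t\leq\eps_1^3$. On $\{|Z|\leq A'\}$ we thus have
$$
|x'|^2\leq e^{3A'}\eps_1x_N,\qquad x_N\leq e^{A'}\eps_1^3,\qquad x_N\leq e^{2A'}\eps_1|x'|.
$$
For small $\eps_1$, this set is contained in $B_{r_0}(r_0e_N)\cap\{x_N\leq\eps_0|x'|\}$.

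A negative minimum of $u-c_A(\Psi-\delta)$ would lie in $\{A<|Z|\leq A'\}$, which is impossible by Lemma \ref{lemsub} and \eqref{touch}. Hence $u\geq c_A(\Psi-\delta)$. In particular $u\geq c_A\delta\geq T^{-\gamma}$ in $E(Tr,T^2t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thbound}}

Fix $\gamma\in(\gd,\frac{2s}{p-1})$. Let
$$
M=\max u=u(x_0),\qquad\lambda=M^{-\frac{p-1}{2s}},\qquad d={\rm dist}(x_0,\partial\Omega).
$$
We may assume that $M\geq1$ and $r_0/\lambda\geq3$. All constants below are independent of $u$. Choose coordinates in which the origin is a point of $\partial\Omega$ nearest to $x_0$, and $x_0=de_N$. Then $\Omega$ is contained in $\RN_+$, and it contains $B_{r_0}(r_0e_N)$ and $B_d(x_0)$. So there is $\eps=\eps(\Omega)>0$ such that
$$
Q(x_0;3\rho,d/2)\subset\Omega,\qquad\text{where }\rho=\eps\sqrt d.
$$
By comparison and \eqref{bdry} we have $M\leq CM^pd^s$, that is
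\begin{equation}\label{dlambda}
d\geq c\lambda^2.
\end{equation}

\medskip\noindent
\textbf{Step 1.} We show that
\begin{equation}\label{step1}
u(x',d)\geq m:=cM\Big(\frac\lambda{\sqrt d}\Big)^\gamma\qquad\text{for }|x'|<2\rho.
\end{equation}

Let first $k=1$. By continuity $u(0,t)\geq M/2$ for $|t-d|\leq\ell$, with some $\ell\in(0,d/2)$. Take a smooth $\zeta\geq0$ with $\zeta(d)=0$ and $\zeta(t)=1$ for $|t-d|\geq\ell$, and put
$$
\Psi(x)=\frac M2\Big(1-\Big(\frac{|x'|}{3\rho}\Big)^\nu-\zeta(x_N)\Big).
$$
A negative minimum of $u-\Psi$ would lie in $Q(x_0;3\rho,\ell)\cap\{x'\neq0\}$. There, by \eqref{nu}, the direction $(\widehat{x'},0)$ contradicts \eqref{touch}. So $u(x',d)\geq cM$ for $|x'|<2\rho$, and \eqref{step1} follows from \eqref{dlambda}.

Now let $k\geq2$. The function $U(x)=u(\lambda x)/M$ satisfies $0\leq U\leq1$ and $|\I_k^+U|\leq2\Lambda$ in $\lambda^{-1}\Omega$. It equals $1$ at $\delta e_N$, where $\delta=d/\lambda$. If $\delta\geq1$ we apply Lemma \ref{lemholder}. If $\delta<1$ we apply Proposition \ref{proptan} with $R=r_0/\lambda$; note that $R\delta\geq c$ by \eqref{dlambda}. In both cases
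$$
u(x',d)\geq M/2\qquad\text{for }|x'|\leq c_2\lambda.
$$
By \eqref{dlambda} we may decrease $c_2$ so that $c_2\lambda\leq\rho$. By continuity, $u\geq M/4$ in $Q(x_0;c_2\lambda,\ell)$ for some $\ell\in(0,d/2)$. Since $\gamma>\gd>\bar\gamma$, we can apply Lemma \ref{lemhor} with an exponent in $(\bar\gamma,\min\{1,\gamma\})$. Its constant does not depend on $\ell$, so \eqref{step1} follows.

\medskip\noindent
\textbf{Step 2.} We show that there is a constant $\kappa\in(0,\frac12]$ such that
\begin{equation}\label{step2}
u\geq m/2\qquad\text{in }Q(x_0;\rho,\kappa d).
\end{equation}
Take $v\in C_c^\infty(\{|y'|<2\})$ with $0\leq v\leq1$ and $v=1$ for $|y'|\leq1$. For $\kappa_0\in(0,\frac12]$ put
$$
\Psi(x)=m\Big(v(x'/\rho)-\Big(\frac{|x_N-d|}{\kappa_0d}\Big)^\nu\Big).
$$
By \eqref{step1}, a negative minimum of $u-\Psi$ would lie in $Q(x_0;2\rho,\kappa_0d)\cap\{x_N\neq d\}$. At such a point, \eqref{nu} gives
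$$
\I_{e_N}\Psi+\sum_{i=1}^{k-1}\I_{e_i}\Psi\geq m\big(c(\kappa_0d)^{-2s}-C\rho^{-2s}\big).
$$
Since $d/\rho$ is bounded, the right-hand side is positive for a small constant $\kappa_0$. Hence $u\geq\Psi$, and \eqref{step2} holds with $\kappa=2^{-1/\nu}\kappa_0$.

\medskip\noindent
\textbf{Step 3.} We show that $u\geq cM\lambda^\gamma$ in a ball of radius $c$ contained in $\Omega$. Let $T,\eps_1$ be given by Proposition \ref{propblock}, and put
$$
\eps_2=\min\{\eps/2,\sqrt{\eps_1}\},\qquad d_0=(\eps_1\eps_2)^2.
$$
If $d>d_0$, the claim follows from \eqref{step2}. If $d\leq d_0$, let
$$
t_j=T^{2j}d,\qquad\varrho_j=\eps_2\sqrt{t_j},\qquad j\geq0.
$$
Then $E(\varrho_0,t_0)\subset Q(x_0;\rho,\kappa d)$, and Proposition \ref{propblock} applies to $(\varrho_j,t_j)$ as long as $t_j\leq d_0$. Let $j$ be the first index with $t_j>d_0$. The ellipsoid $E(\varrho_j,t_j)\subset\Omega$ contains a ball of radius $c$. Since $T^{2j}\leq T^2d_0/d$, on this ellipsoid
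$$
u\geq\tfrac12T^{-j\gamma}m\geq c\,d^{\gamma/2}m\geq cM\lambda^\gamma.
$$

\medskip
Lemma \ref{lemuniv}, applied inside the ball of Step 3, gives $M\lambda^\gamma\leq C$. This means $M^{1-\gamma\frac{p-1}{2s}}\leq C$, and the exponent is positive by the choice of $\gamma$. \qed

\section{Existence of solutions}\label{secex}

\subsection{Theorem \ref{thex}}

We use the fixed point index in a cone, as in \cite{dFLN}. Let $\mathcal C$ be the cone of nonnegative continuous functions on $\RN$ which vanish outside $\Omega$, with the sup norm. For $t\geq0$ let
$$
\mathcal T_t(u)=G(au^p+t).
$$
The map $(t,u)\mapsto\mathcal T_t(u)\in\mathcal C$ is continuous by \eqref{bdry}. It is compact by \eqref{bdry}, by Lemma \ref{lemholder} rescaled in small balls, and by the Ascoli--Arzel\`a theorem.

If $u=\vartheta\,\mathcal T_0(u)$ with $\vartheta\in[0,1]$, then $\|u\|_\infty\leq C\|u\|_\infty^p$. Thus either $u=0$ or $\|u\|_\infty>r$, for some fixed $r>0$. So $\mathcal T_0$ has index $1$ in $\mathcal C\cap\{\|u\|_\infty<r\}$.

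If $u=\mathcal T_t(u)$, then $u\geq t\,G1$, and $G1>0$ in $\Omega$. Lemma \ref{lemuniv} gives $t<t_0$ for some fixed $t_0$. Then Theorem \ref{thbound}, with $\Lambda+t_0$ in place of $\Lambda$, gives $\|u\|_\infty<R$ for some fixed $R>r$. Since $\mathcal T_{t_0}$ has no fixed point, the homotopy invariance shows that $\mathcal T_0$ has index $0$ in $\mathcal C\cap\{\|u\|_\infty<R\}$.

Hence $\mathcal T_0$ has a fixed point with $r<\|u\|_\infty<R$. It is positive in $\Omega$ by Lemma \ref{lemprop}. All positive solutions satisfy these two bounds, so they form a compact set. \qed

\subsection{Theorem \ref{thblow}}

We take $z=0$, with inner normal $e_N$. By \eqref{balls},
\begin{equation}\label{parab}
|x|^2<2R_0x_N\qquad\text{in }\Omega.
\end{equation}
In this subsection $\gamma=\frac{2s}{p-1}$. We first construct supersolutions which concentrate at the origin.

\begin{lemma}\label{lempeak}
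Under the assumptions of Theorem \ref{thblow} there are $c,C>0$ with the following property. For every small $\rho>0$ there are a function $W_\rho$ and a number $\ell_\rho\in(0,\rho^2/8]$ such that, with $Q_\rho=Q(\rho^2e_N;\frac14\sqrt{r_0}\,\rho,\ell_\rho)$:
\begin{itemize}
\item[(i)] $W_\rho$ is smooth and positive in $\Omega$, and vanishes outside $\Omega$;
\item[(ii)] $W_\rho\leq C\rho^{-\gamma}$ in $\Omega$, and $W_\rho\geq c\rho^{-\gamma}$ in $Q_\rho$;
\item[(iii)] $-\I_k^+W_\rho\geq\max\{2p\,W_\rho^p,\ c\,x_N^{-s}W_\rho\}$ in $\Omega$;
\item[(iv)] for each $\eps>0$, $W_\rho\to0$ uniformly in $\{x_N\geq\eps\}$ as $\rho\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to get (iii) with some positive constant, independent of $\rho$, in place of $2p$. One then multiplies $W_\rho$ by a small constant.

We use concave powers of supersolutions, as in \cite[Appendix]{GI}, and keep the remainder. Let $w$ be a bounded function which satisfies (i) and $\I_k^+w\leq0$ in $\Omega$. For $\vartheta\in(0,1)$, the function $H(t)=1-\vartheta+\vartheta t-t^\vartheta$ is nonnegative in $[0,+\infty)$ and strictly decreasing in $[0,1]$. For $x\in\Omega$,
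\begin{equation}\label{power}
\I_\xi w^\vartheta(x)=\vartheta w^{\vartheta-1}(x)\,\I_\xi w(x)-C_sw^\vartheta(x)\int_\R H\Big(\frac{w(x+\tau\xi)}{w(x)}\Big)\frac{d\tau}{|\tau|^{1+2s}}.
\end{equation}
Orient the unit vector $\xi$ so that $\xi_N\leq0$. By \eqref{parab}, $x+\tau\xi\notin\Omega$ for $\tau\geq2\sqrt{2R_0x_N}$. The integral in \eqref{power} is thus at least $cx_N^{-s}$, and
\begin{equation}\label{gain}
-\I_k^+w^\vartheta\geq c\,x_N^{-s}w^\vartheta\qquad\text{in }\Omega.
\end{equation}

\medskip\noindent
\textbf{Case $s>\frac12$, $p>\pd$.} Here $\gamma<\gd$. Let $(\alpha,\beta)\in\A$ realize the maximum in \eqref{defp}. By Lemma \ref{lemA}(i) and Proposition \ref{propexp} we have $\alpha,\beta\geq0$. Put
$$
r=r(x)=(|x|^2+\rho^2)^{\frac12},\qquad\tilde w(x)=r^{-\alpha}(x_N+\rho^2)_+^{-\beta},\qquad w=\tilde w\,\mathbf 1_\Omega.
$$
For $x\in\Omega$ and a frame $\{\xi_i\}$, the change of variable $\tau\mapsto r\tau$ gives
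$$
\I_{\xi_i}w(x)\leq\I_{\xi_i}\tilde w(x)=r^{-2s}w(x)\,J(\alpha,\beta;\theta_i,\sigma_i),\qquad\theta_i=\frac{\langle x,\xi_i\rangle}r,\quad\sigma_i=\frac{r\,\xi_{i,N}}{x_N+\rho^2}.
$$
Since $\sum_i\theta_i^2\leq1$, Lemma \ref{lemA}(ii) shows that $\I_k^+w\leq0$ in $\Omega$.

Fix $\vartheta\in(0,1)$ with $\gamma':=\vartheta\gd>\gamma$, and let $W_\rho=\rho^{\gamma'-\gamma}w^\vartheta$ and $\ell_\rho=\rho^2/8$. By \eqref{parab} we have $x_N+\rho^2\geq cr^2$ in $\Omega$, and therefore
\begin{equation}\label{Wbound}
W_\rho\leq C(\rho/r)^{\gamma'-\gamma}\,r^{-\gamma}\leq Cr^{-\gamma}.
\end{equation}
This gives (iv) and the upper bound in (ii). The lower bound holds because $r\leq C\rho$ and $x_N\leq2\rho^2$ in $Q_\rho$.

In view of \eqref{gain}, it remains to prove that $-\I_k^+W_\rho\geq cW_\rho^p$. If $\alpha=0$, then $W_\rho\leq x_N^{-\gamma/2}$. So $W_\rho^{p-1}\leq x_N^{-s}$, and \eqref{gain} suffices. If $\alpha>0$, orient $\xi$ so that $\xi_N\geq0$. Then $w(x+\tau\xi)\leq2^{-\alpha}w(x)$ for $\tau\geq3r$. By \eqref{power} and \eqref{Wbound},
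$$
-\I_k^+W_\rho\geq cr^{-2s}W_\rho\geq cW_\rho^p.
$$

\medskip\noindent
\textbf{Case $s\leq\frac12$.} Let $D=2\,{\rm diam}\,\Omega+2$. Consider the Green function of the one dimensional fractional Laplacian in $(-D,D)$, with pole at $0$ and extended by zero. It is positive and $s$-superharmonic in $(-D,D)$, and bounded away from the pole. Since $s\leq\frac12$, it tends to $+\infty$ at the pole, see \cite{BGR}.

We mollify this function at a very small scale, divide it by its maximum, and translate the maximum point to $\rho^2$. We obtain a smooth $g:\R\to[0,1]$ such that
$$
g>0\ \text{ and }\ \I_1g\leq0\ \text{ in }[0,{\rm diam}\,\Omega],\qquad g(\rho^2)=1,\qquad g(t)\leq\rho^{2\gamma+2}\ \text{ if }|t-\rho^2|\geq\rho^2/2.
$$
The function $w=g(x_N)\mathbf 1_\Omega$ satisfies $\I_\xi w\leq0$ in $\Omega$ for every $\xi$. Let $W_\rho=\rho^{-\gamma}w^{1/2}$, and choose $\ell_\rho$ so small that $g(t)\geq\frac12$ for $|t-\rho^2|\leq\ell_\rho$. Then $W_\rho\leq\rho^{-\gamma}$ everywhere, and $W_\rho\leq\rho$ for $x_N\geq2\rho^2$. Thus (ii) and (iv) hold, and $W_\rho^{p-1}\leq Cx_N^{-s}$ in $\Omega$. Property (iii) follows from \eqref{gain}.
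\end{proof}

\begin{proof}[Proof of Theorem \ref{thblow}]
For small $\rho$, the cylinder obtained by doubling the sizes of $Q_\rho$ lies in $\Omega$, and the half-height of $Q_\rho$ is smaller than its radius. Let $Q'_\rho$ be the cylinder obtained by halving the sizes. By Lemma \ref{lempeak}(ii) we can choose $\chi_\rho\in C_c(Q_\rho)$ with
$$
0\leq\chi_\rho\leq W_\rho^p,\qquad\chi_\rho\geq c\rho^{-\gamma p}=c\rho^{-\gamma-2s}\quad\text{in }Q'_\rho.
$$

Let $\phi$ be a fixed cut-off function, rescaled so as to be supported in $Q'_\rho$. Horizontal frames give $\I_k^+\phi\geq-C\rho^{-2s}$. By \eqref{touch} it follows that $G\chi_\rho\geq c\rho^{-\gamma}\phi$. Lemma \ref{lemprop} then gives $G\chi_\rho\geq c\rho^{-\gamma}$ in the whole of $Q_\rho$. So there is $b\in(0,1)$, independent of $\rho$, such that
\begin{equation}\label{lower}
G\chi_\rho\geq b\,W_\rho\qquad\text{in }Q_\rho.
\end{equation}
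Also $G\chi_\rho\leq W_\rho$, by \eqref{comp} and Lemma \ref{lempeak}(iii). Put $\Lambda=b^{-p}$.

We choose inductively numbers $\rho_n$ with $\rho_{n+1}\leq\rho_n/2$, and write $W_n,Q_n,\chi_n$ for the corresponding objects. The cylinders $Q_n$ are disjoint and accumulate only at the origin. If the sequence decreases fast enough, then
\begin{equation}\label{sparse}
4p\Lambda b^{-1}\,W_n^p\leq-\I_k^+W_n\qquad\text{in }Q_m,\quad\text{for all }m\neq n.
\end{equation}
Indeed $-\I_k^+W_n\geq c\rho_m^{-2s}W_n$ in $Q_m$, so we only need $\rho_m^{2s}W_n^{p-1}$ to be small in $Q_m$. For $m>n$ this follows from Lemma \ref{lempeak}(ii), and for $m<n$ from Lemma \ref{lempeak}(iv).

We construct the coefficient and all the solutions at the same time. Let $\mathcal X$ be the set of sequences $\mathbf u=(u_n)$ of continuous functions on $\RN$ with $G\chi_n\leq u_n\leq W_n$. It is nonempty, and complete for the distance
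$$
\mathrm d(\mathbf u,\mathbf v)=\sup_n\,\sup_\Omega\frac{|u_n-v_n|}{W_n}.
$$
For $\mathbf u\in\mathcal X$ define
$$
a[\mathbf u]=\max\{1,\chi_m/u_m^p\}\quad\text{in }Q_m,\qquad a[\mathbf u]=1\quad\text{in }\Omega\setminus\bigcup_mQ_m.
$$
This function is continuous in $\Omega$. By \eqref{lower},
$$
1\leq a[\mathbf u]\leq\Lambda,\qquad|a[\mathbf u]-a[\mathbf v]|\leq p\Lambda b^{-1}\,\mathrm d(\mathbf u,\mathbf v).
$$

Let $f_n[\mathbf u]=a[\mathbf u]\,u_n^p$. Outside $\bigcup_{m\neq n}Q_m$ we have $f_n[\mathbf u]=\max\{u_n^p,\chi_n\}$, and hence
$$
\chi_n\leq f_n[\mathbf u]\leq W_n^p,\qquad|f_n[\mathbf u]-f_n[\mathbf v]|\leq p\,W_n^p\,\mathrm d(\mathbf u,\mathbf v).
$$
In $Q_m$ with $m\neq n$ we have
$$
\chi_n=0\leq f_n[\mathbf u]\leq\Lambda W_n^p,\qquad|f_n[\mathbf u]-f_n[\mathbf v]|\leq2p\Lambda b^{-1}\,W_n^p\,\mathrm d(\mathbf u,\mathbf v).
$$
By Lemma \ref{lempeak}(iii) and \eqref{sparse}, in the whole of $\Omega$
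$$
\chi_n\leq f_n[\mathbf u]\leq-\I_k^+W_n,\qquad|f_n[\mathbf u]-f_n[\mathbf v]|\leq\tfrac12\,\mathrm d(\mathbf u,\mathbf v)\,(-\I_k^+W_n).
$$
Then \eqref{comp} shows that $\mathbf u\mapsto(Gf_n[\mathbf u])_n$ maps $\mathcal X$ into itself and is a contraction.

Let $\mathbf u$ be its fixed point and $a=a[\mathbf u]$. Each $u_n$ solves \eqref{P} with this same coefficient. By \eqref{lower} we have $u_n\geq c\rho_n^{-\gamma}$ in $Q_n$, so $\|u_n\|_\infty\to+\infty$, and $u_n>0$ in $\Omega$ by Lemma \ref{lemprop}. Finally $u_n\leq W_n$, and $W_n\to0$ uniformly away from the origin by \eqref{parab} and Lemma \ref{lempeak}(iv).
\end{proof}

\appendix
\section{Appendix}

Throughout the Appendix $s\in(\frac12,1)$.

\begin{lemma}\label{lemA}
The set $\A$ has the following properties.
\begin{itemize}
\item[(i)] It is a compact subset of $[-2s,\bar\gamma]\times[-s,1-s]$, and it contains $(0,1-s)$.
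\item[(ii)] If $(\alpha,\beta)\in\A$ and $\alpha\geq0$, the inequality in \eqref{defA} holds also for $|\theta|\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Fatou's lemma $J$ is lower semicontinuous in $(\alpha,\beta)$, so $\A$ is closed. Since $J(0,\beta;\theta,\sigma)=|\sigma|^{2s}c_+(\beta)$, we have $(0,1-s)\in\A$.

Let $(\alpha,\beta)\in\A$ and take $\theta=(1,0,\ldots,0)$. For $\sigma=0$, the sum in \eqref{defA} equals $c_k(\alpha)$ if $\alpha\in(0,1)$, and it is $+\infty$ if $\alpha\geq1$ or $\alpha\leq-2s$. Thus $-2s<\alpha\leq\bar\gamma$. Next take $\sigma=(\sigma_1,0,\ldots,0)$ with $\sigma_1\to+\infty$. A change of variable and Fatou's lemma give
$$
\liminf_{\sigma_1\to+\infty}\sigma_1^{-2s}J(\alpha,\beta;1,\sigma_1)\geq c_+(\beta).
$$
The other terms of the sum do not depend on $\sigma_1$. Hence $c_+(\beta)\leq0$, and we conclude by \eqref{cplus}.

(ii) For $\alpha\geq0$ the function $J$ is convex in $\theta\in[-1,1]$, and it is unchanged by $(\theta,\sigma)\mapsto(-\theta,-\sigma)$. So $\sup_\sigma J(\alpha,\beta;\theta,\sigma)$ is convex and even in $\theta$, hence nondecreasing in $|\theta|$. Since the $\sigma_i$ in \eqref{defA} vary independently, it suffices to increase $|\theta_1|$ until $\sum_i\theta_i^2=1$.
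\end{proof}

\begin{proof}[Proof of Proposition \ref{propexp}]
Lemma \ref{lemA}(i) gives $2-2s\leq\gd\leq\bar\gamma+2-2s$. This settles the case $k=1$, in which $\bar\gamma=0$. For $k\geq2$ we prove that $(\bar\gamma-\beta,\beta)\in\A$ for small $\beta>0$. This implies $\gd>\bar\gamma$.

Let $\beta_0=\frac{1-\bar\gamma}2$, $\alpha\in[\bar\gamma/2,\bar\gamma]$, $|\theta|\leq1$ and $\sigma\neq0$. Write
$$
\omega(\tau)=(1+2\theta\tau+\tau^2)^{-\frac\alpha2},\qquad\chi_\beta(\tau)=(1+\sigma\tau)_+^{-\beta}.
$$
Note that $(1+|\tau|)^{-1}\leq\omega(\tau)\leq|1-|\tau||^{-\alpha}$. We estimate
$$
\Delta(\beta):=J(\alpha,\beta;\theta,\sigma)-J(\alpha,0;\theta,0)=C_s\,{\rm P.V.}\int_\R\frac{(\chi_\beta-1)\,\omega}{|\tau|^{1+2s}}\,d\tau,
$$
with constants independent of $\alpha,\theta,\sigma$. We claim that
\begin{equation}\label{Delta0}
\Delta(\beta_0)\leq C\max\{|\sigma|,|\sigma|^{2s}\}.
\end{equation}

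Put $\tau_0=\frac12\min\{1,|\sigma|^{-1}\}$. For $|\tau|\leq\tau_0$ we have
$$
(\chi_{\beta_0}-1)\,\omega=-\beta_0\sigma\tau+O\big((|\sigma|+\sigma^2)\tau^2\big),
$$
so this region contributes at most $C(|\sigma|+\sigma^2)\tau_0^{2-2s}$. For $|\tau|>\tau_0$ we use $|\chi_{\beta_0}-1|\leq C|\sigma\tau|(1+|1+\sigma\tau|^{-\beta_0})$ and Young's inequality. With $q=\beta_0+\bar\gamma<1$, they give
$$
|\chi_{\beta_0}-1|\,\omega\leq C|\sigma\tau|\big(1+|1+\sigma\tau|^{-q}+|1-|\tau||^{-q}\big).
$$
Since $2s>1$, this region contributes at most $C|\sigma|\tau_0^{1-2s}$. The claim \eqref{Delta0} follows.

For $0<\beta\leq\beta_0/2$, the concavity of $t\mapsto t^{\beta/\beta_0}$ gives
$$
\chi_\beta-1\leq\frac\beta{\beta_0}(\chi_{\beta_0}-1)-\frac12\mathbf 1_{\{1+\sigma\tau\leq0\}}.
$$
By \eqref{Delta0} and the lower bound on $\omega$, for small $\beta$ we obtain
$$
\Delta(\beta)\leq C\beta\max\{|\sigma|,|\sigma|^{2s}\}-c|\sigma|^{2s}\min\{1,|\sigma|\}\leq C\beta^{1+\frac1{2s}}.
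$$
For $\sigma=0$ we simply have $\Delta(\beta)=0$.

Finally, let $\theta,\sigma\in\R^k$ with $|\theta|=1$. The sum $\sum_iJ(\alpha,0;\theta_i,0)$ is the value of a frame on the function $|x|^{-\alpha}$ at a point of the unit sphere. So it is at most $c_k(\alpha)$. Since $c_k$ is convex, $c_k(\bar\gamma)=0$ and $c_k(\bar\gamma/2)<0$, we have $c_k(\bar\gamma-\beta)\leq-c\beta$ for small $\beta$. Therefore
$$
\sum_{i=1}^kJ(\bar\gamma-\beta,\beta;\theta_i,\sigma_i)\leq-c\beta+C\beta^{1+\frac1{2s}}<0
$$
for all small $\beta>0$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCI} G. Barles, E. Chasseigne, C. Imbert, H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations, J. Eur. Math. Soc. 13 (2011), 1--26.

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an, A. Quaas, A priori bounds and existence of solutions for some nonlocal elliptic problems, Rev. Mat. Iberoam. 34 (2018), 195--220.

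\bibitem{BGI} I. Birindelli, G. Galise, H. Ishii, A family of degenerate elliptic operators: maximum principle and its consequences, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 417--441.

\bibitem{BGL} I. Birindelli, G. Galise, F. Leoni, Liouville theorems for a family of very degenerate elliptic nonlinear operators, Nonlinear Anal. 161 (2017), 198--211.

\bibitem{BGS} I. Birindelli, G. Galise, D. Schiera, Maximum principles and related problems for a class of nonlocal extremal operators, Ann. Mat. Pura Appl. 201 (2022); arXiv:2107.07303.

\bibitem{BGSi} I. Birindelli, G. Galise, Y. Sire, Nonlocal degenerate Isaacs operators: H\"older regularity, arXiv:2310.11111.

\bibitem{BGT} I. Birindelli, G. Galise, E. Topp, Fractional truncated Laplacians: representation formula, fundamental solutions and applications, NoDEA Nonlinear Differential Equations Appl. 29 (2022); arXiv:2010.02707.

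\bibitem{BGR} R. M. Blumenthal, R. K. Getoor, D. B. Ray, On the distribution of first hits for the symmetric stable processes, Trans. Amer. Math. Soc. 99 (1961), 540--554.

\bibitem{BT} H. Brezis, R. E. L. Turner, On a class of superlinear elliptic problems, Comm. Partial Differential Equations 2 (1977), 601--614.

\bibitem{BV} C. Bucur, E. Valdinoci, Nonlocal Diffusion and Applications, Springer, 2016.

\bibitem{EI} L. C. Evans, H. Ishii, A PDE approach to some asymptotic problems concerning random differential equations with small noise intensities, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 1--20.

\bibitem{dFLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{GI} G. Galise, H. Ishii, Liouville type results for the fractional truncated Laplacians in a half-space, arXiv:2501.08657.

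\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990), 26--78.

\bibitem{LR} T. Lindvall, L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, Ann. Probab. 14 (1986), 860--872.

\bibitem{QS} A. Quaas, B. Sirakov, Existence results for nonproper elliptic equations involving the Pucci operator, Comm. Partial Differential Equations 31 (2006), 987--1003.

\bibitem{So} Ph. Souplet, Optimal regularity conditions for elliptic problems via $L^p_\delta$-spaces, Duke Math. J. 127 (2005), 175--192.

\bibitem{Lip} Interior Lipschitz estimates for a class of degenerate elliptic equations, preprint (2026), arXiv:2612.08925.

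\end{thebibliography}

\end{document}
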